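\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Global Choice for Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\OD}{\mathsf{OD}}
\newcommand{\HOD}{\mathsf{HOD}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\LM}{\mathsf{LM}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\stem}{\mathsf{Stem}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\force}{\Vdash}

\begin{document}
\maketitle

\begin{abstract}
In this paper we compare the global forms of the axioms of choice for finite
sets, assuming the axiom of choice. In contrast with their local forms in ZF,
they turn out to be all equivalent: global choice for $n$-element sets, for a
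single $n\geq2$, implies global choice for sets of size at most $\kappa$, for
every $\kappa$. We construct from $\Diamond$ a family of ccc tree forcings
showing that this needs a parameter: for parameter-free choice functions,
Mostowski's independence results reappear. One of these forcings also shows
that neither Ehrenfeucht's lemma nor the Leibniz--Mycielski axiom implies
$V=\HOD$ in ZFC, which answers questions of Fuchs, Gitman and Hamkins and of
Enayat.
\end{abstract}

\section{Introduction}

In \cite{Mo45}, Mostowski studies the implications between the statements
$\mathsf C_n$: ``every family of $n$-element sets has a choice function''. The
axiom of choice proves all of them, but not their global forms. Let $\GC_n$ say
that some class function chooses an element from every $n$-element set, and let
$\GC_n^{\OD}$ say that there is such a function definable without parameters.
Mostowski's problem then takes the following form:

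\vspace{2mm}
Assume the axiom of choice. For which $m,n\geq 2$ does $\GC_m$ imply $\GC_n$?
Does global choice for pairs give global choice for triples?
\vspace{2mm}

In the absence of choice, Mostowski showed that the statements $\mathsf C_m$,
for $m$ in a finite set $Z$, can imply $\mathsf C_n$ only under the following
condition. (Sums of primes may have repeated terms, or just one term.)
\begin{itemize}
\item[(M)] Whenever $n=p_1+\dots+p_s$ with all $p_i$ prime, some member of $Z$
is a sum of primes taken from $p_1,\dots,p_s$.
\end{itemize}
In particular $\mathsf C_2$ and $\mathsf C_3$ are incomparable. The exact
criterion is due to Gauntt; see \cite{Tr73} and \cite[Chapter 7]{Je73}. As for
classes, it goes back to Easton \cite{Ea64} that the axiom of choice does not
give $\GC_2$, and Howard, Rubin and Rubin \cite{HRR78} separate several class
forms of choice using atoms. Parameter-free choice principles weaker than
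$V=\HOD$ are studied in \cite{En04} and \cite{FGH18}. We know of no earlier
result on the question above over ZFC, apart from the implications inherited
from ZF.

The answer depends on whether parameters are allowed.
\begin{itemize}
\item With parameters, $\GC_m$ implies $\GC_n$ for \emph{all} $m,n\geq2$. It
even implies global choice for all sets of size at most any given cardinal
(Theorem \ref{thm:collapse}). This holds for arbitrary classes in
G\"odel--Bernays set theory with choice for sets.
\item Without parameters, (M) is again necessary. For each $N\geq1$ there is a
ccc extension $L[a]$, with $V\neq\HOD$, in which $\GC_m^{\OD}$ holds exactly
when $m$ is not a sum of prime divisors of $N$ (Theorem \ref{thm:model}). We do
not know whether (M) is sufficient here.
\end{itemize}

The case $N=1$ answers two further questions. Fuchs, Gitman and Hamkins
\cite[Section 2]{FGH18} ask whether a model of set theory in which
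Ehrenfeucht's lemma holds must satisfy $V=\HOD$. It need not (Corollary
\ref{cor:EL}). Enayat \cite[Conjecture 4.3.2]{En04} conjectures that the
Leibniz--Mycielski axiom $\LM$ does not imply $V=\HOD$. In \cite{EK20} the ZFC
version is recorded as open, and $\LM$ is shown to fail in the Sacks extension
of $L$ (a theorem of Solovay) and in the $E_0$-large extension. In our model
$\LM$ holds.

The forcing follows the scheme of Friedman and Laguzzi \cite{FL17}, which
derives from Jensen \cite{J70}. One builds an increasing chain of small
families of perfect trees, lets $\Diamond$ guess an antichain, seals it by
fusion, and keeps it sealed by placing every later tree locally inside the
trees just added. The closest construction is that of Kanovei and Lyubetsky
\cite{KL15}, whose generic reals form a single $E_0$-class. There are two
differences. Our trees preserve a count modulo $N$, and our $\Diamond$-sequence
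also guesses definable functions, which are then made constant or injective, in
the spirit of the canonization results of \cite{KSZ13}. The equivalence with
parameters rests on a theorem of Shelah \cite{Sh97} and on a transfinite
version of the familiar lifting of cocycles over hyperfinite equivalence
relations.

Section \ref{main} contains the construction of the forcing, and Section
\ref{ext} the analysis of definability in its extensions. Section \ref{par},
which uses no forcing, proves the equivalence with parameters and treats
Ehrenfeucht's lemma. We end with some questions.

\section{Preliminaries}

We collect here the notation and the elementary facts used below. From now
until the end of Section \ref{ext}, an integer $N\geq1$ is fixed.

\begin{itemize}
\item $\OD_u$ is the class of sets definable from ordinals and the single
parameter $u$. It has a canonical well-ordering, uniformly definable from $u$.
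So $\GC_n^{\OD}$ holds iff every $n$-element set $u$ has an element in $\OD_u$.
We write $\GC_{\fin}$ and $\GC_{\leq\kappa}$ for global choice from the
nonempty finite sets, and from the nonempty sets of size at most $\kappa$.

\item $\LM$ says that for any distinct $y,y'$ some $\OD$ set contains $y$ but
not $y'$. For the equivalence with the original formulation see
\cite[Theorem 3.7]{FGH18}. \emph{Ehrenfeucht's lemma} holds in a model if,
whenever $y'\neq y$ is definable from $y$, the two have different types.

\item $\Gamma$ is the group of finitely supported elements of $2^\omega$ under
addition modulo $2$, and $\Gamma_i$ consists of those supported below $i$. The
group acts by translation on reals, strings and trees. For $x'\in\Gamma+x$ put
\[
\chi(x,x'):=\sum_{k<\omega}\bigl(x'(k)-x(k)\bigr)\ \in\ \mathbb Z/N .
\]
Then $\chi(x,x')+\chi(x',x'')=\chi(x,x'')$.

\item For a tree $T\subseteq2^{<\omega}$, $\stem(T)$ is its stem, $[T]$ its set
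of branches, and $T_t$ the \emph{cone} of nodes comparable with $t\in T$. We
call $T$ a \emph{block tree} if its branches are the concatenations
$s\,b_0^{\varepsilon_0}b_1^{\varepsilon_1}\cdots$, for
$\varepsilon\in2^\omega$, where $b_k^0\neq b_k^1$ are strings of equal length
and, for all but finitely many $k$, the number of $1$'s in $b_k^1$ is congruent
modulo $N$ to one more than the number in $b_k^0$. Cones and translates of
block trees are block trees. Changing one late block shows:
\begin{equation}\label{flip}
\text{for each $x\in[T]$ there is $x'\in[T]\cap(\Gamma+x)$ with $x'\neq x$ and
$\chi(x,x')=\pm1$.}
\end{equation}

\item A \emph{move} in a block tree $T$ is a pair $(T',h)$ such that $T'$ is a
block tree, $h\in\Gamma\setminus\{0\}$ is supported below $|\stem(T')|$, both
$T'$ and $h+T'$ are subtrees of $T$, and $\chi(x,h+x)=1$ for $x\in[T']$. There
is always a move in which $T'$ is a cone of $T$. A move remains one if $T'$ is
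shrunk.

\item A \emph{fusion sequence} is a sequence $\langle(T_i,h_i):i<\omega\rangle$
in which $(T_{i+1},h_i)$ is a move in $T_i$. Let $H_i$ be the group generated
by $h_0,\dots,h_{i-1}$. The \emph{limit} of the sequence is
\[
U:=\bigcap_{i<\omega}\ \bigcup_{g\in H_i}(g+T_i).
\]
The unions decrease with $i$, and $h_i$ is supported in the interval
$[\,|\stem(T_i)|,|\stem(T_{i+1})|\,)$. Thus $U\subseteq T_0$ is a block tree,
whose $i$-th pair of blocks consists of the restrictions of $\stem(T_{i+1})$
and $h_i+\stem(T_{i+1})$ to that interval.

For $x\in[U]$, let $x^{(i)}$ be the unique element of $(H_i+x)\cap[T_i]$. Then
$x^{(0)}=x$ and $x^{(i+1)}\in\{x^{(i)},h_i+x^{(i)}\}$. If $x,x'\in[U]$ differ in
finitely many places, then $x^{(i)}=x'^{(i)}$ for all large $i$.

\item $T$ is \emph{sealed} for a set $D$ of trees if there is $n$ such that
every cone $T_t$ with $|t|=n$ is contained in a member of $D$. Subtrees of $T$
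are then sealed for $D$ as well.
\end{itemize}

Let $\PP$ be a family of block trees closed under cones and translations,
ordered by inclusion. The stems of the trees in a generic filter $G$ converge
to a real $a$, with name $\dot x$. If $T'\not\subseteq T$, then some cone of
$T'$ has its stem outside $T$. Hence $G=G_a:=\{T\in\PP:a\in[T]\}$. We call a
real $x$ \emph{generic} if $G_x$ is a generic filter. Translations are
automorphisms of $\PP$, so translates of generic reals are generic.

\section{The main construction}\label{main}

We work in $L$. Fix a $\Diamond$-sequence
$\langle(D_\alpha,Y_\alpha,M_\alpha):\alpha<\omega_1\rangle$ that guesses
triples of subsets of $L_{\omega_1}$. We define a continuous increasing
sequence $\langle\PP_\alpha:\alpha<\omega_1\rangle$ of families of block trees,
together with sets $\UU_\alpha$ of new trees, with the following properties:
\begin{itemize}
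\item[(P1)] $\PP_\alpha$ and $\UU_\alpha$ are countable and closed under cones
and translations, and $\PP_{\alpha+1}=\PP_\alpha\cup\UU_\alpha$;
\item[(P2)] every tree in $\PP_\alpha$ has a subtree in $\UU_\alpha$;
\item[(P3)] for $\beta\leq\alpha$, every tree in $\UU_\alpha$ is sealed for
$\UU_\beta$.
\end{itemize}
Property P3 plays the role of P5 in \cite{FL17}. The set $D_\alpha$ will serve
for the chain condition, $Y_\alpha$ for controlling the generic reals, and
$M_\alpha$ for controlling definable functions.

Call $Y\subseteq\PP_\alpha\times2^{<\omega}$ \emph{suitable} for $\PP_\alpha$
if it is closed under shrinking the first coordinate within $\PP_\alpha$, and
for all $T\in\PP_\alpha$, $n<\omega$ and $g\in\Gamma$:
\begin{itemize}
\item[(Y1)] there is $(T',r)\in Y$ with $T'\subseteq T$ and $|r|\geq n$;
\item[(Y2)] there is $(T',r)\in Y$ with $T'\subseteq T$ and $r\notin g+T'$.
\end{itemize}
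All choices in the recursion are $<_L$-least, so the result is definable from
$N$.

\begin{enumerate}
\item $\PP_0$ is the set of cones of $2^{<\omega}$.

\item Case $\alpha$ limit: $\PP_\alpha:=\bigcup_{\beta<\alpha}\PP_\beta$.

\item Case $\alpha+1$. For $\beta<\alpha$, the set of trees in $\PP_\alpha$
that are contained in a member of $\UU_\beta$ is dense and open in
$\PP_\alpha$, by P2 and P3. Let $\mathcal D$ be a countable nonempty family of
dense open subsets of $\PP_\alpha$, closed under translations, which contains
all these sets, and which contains $D_\alpha$ if $D_\alpha$ is a dense open
subset of $\PP_\alpha$. Enumerate $\mathcal D$ and $\PP_\alpha$ in type
$\omega$, allowing repetitions.

For each $j<\omega$ we build in $\PP_\alpha$ a fusion sequence
$\langle(T^j_i,h^j_i):i\geq j\rangle$, indexed from $j$ on, where $T^j_j$ is the
$j$-th member of $\PP_\alpha$. Let $H^j_i$ be generated by the $h^j_l$ with
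$j\leq l<i$. Step $i$ treats all $j\leq i$, as follows.
\begin{enumerate}
\item Choose a move $(T^j,h^j_i)$ in $T^j_i$ with $T^j\in\PP_\alpha$. If
possible, choose it so that $(T^j,h^j_i,H^j_i)\in M_\alpha$.

\item Shrink $T^j$ so that, for every $g\in H^j_{i+1}$, the tree $g+T^j$ lies
in each of the first $i+1$ members of $\mathcal D$.

\item Suppose that $Y_\alpha$ is suitable. Go through all $j,j'\leq i$,
$g\in H^j_{i+1}$ and $g'\in H^{j'}_{i+1}+\Gamma_i$, and shrink $T^j$ and
$T^{j'}$ so that for some $r$,
\[
(g+T^j,r)\in Y_\alpha\quad\text{and}\quad r\notin g'+T^{j'} .
\]
If $j=j'$, apply Y2 to the tree $g+T^j$ and the element $g+g'$. If $j\neq j'$,
apply Y1 to $g+T^j$, with $n$ so large that $T^{j'}$ has two nodes of length
$n$, and then replace $T^{j'}$ by an appropriate cone.
\end{enumerate}
This involves finitely many shrinkings, and what is achieved in (b) and (c)
survives further shrinking. Let $T^j_{i+1}$ be the final value of $T^j$.

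Let $U^j$ be the limit of the $j$-th sequence. Let $\UU_\alpha$ consist of all
cones of translates of the trees $U^j$, and put
$\PP_{\alpha+1}:=\PP_\alpha\cup\UU_\alpha$.
\end{enumerate}
The forcing is $\PP:=\bigcup_{\alpha<\omega_1}\PP_\alpha$.

\begin{proposition}\label{prop:basic}
P1--P3 hold at every stage. Every $\UU_\alpha$ is predense in $\PP$, and its
members are sealed for $D_\alpha$ whenever $D_\alpha$ is dense and open in
$\PP_\alpha$.
\end{proposition}

\begin{proof}
P1 is clear, and P2 holds because $U^j\subseteq T^j_j$. Each cone of $U^j$ at a
node of length $|\stem(T^j_{i+1})|$ is contained in $g+T^j_{i+1}$ for some
$g\in H^j_{i+1}$. By (b), $U^j$ is therefore sealed for every member of
$\mathcal D$. As $\mathcal D$ is closed under translations, so is every tree in
$\UU_\alpha$. This gives the statement about $D_\alpha$, and P3 for
$\beta<\alpha$. For $\beta=\alpha$, P3 is trivial.

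Let $T\in\PP$. If $T\in\PP_\alpha$, it has a subtree in $\UU_\alpha$. Otherwise
$T\in\UU_\gamma$ for some $\gamma\geq\alpha$, and by P3 some cone of $T$ is
contained in a member of $\UU_\alpha$. So $\UU_\alpha$ is predense.
\end{proof}

Given $D,Y,M\subseteq L_{\omega_1}$, call $\alpha$ \emph{correct} for them if
$\PP\cap L_\alpha=\PP_\alpha$, if $L_\alpha$ is elementary in
$(L_{\omega_1},\in,\PP,D,Y,M)$, and if $D_\alpha,Y_\alpha,M_\alpha$ are the
intersections of $D,Y,M$ with $L_\alpha$. Stationarily many $\alpha$ are
correct. Sets that we do not mention are taken to be empty.

\begin{proposition}\label{prop:generic}
$\PP$ is ccc. If $a$ is $\PP$-generic over $L$, then the reals of $L[a]$ that
are $\PP$-generic over $L$ are exactly the members of $X:=\Gamma+a$. In
particular, $X$ is $\OD$ in $L[a]$.
\end{proposition}

\begin{proof}
Let $A$ be a maximal antichain, let $D$ be the set of conditions below members
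of $A$, and let $\alpha$ be correct for $D$. Then $D_\alpha$ is dense and open
in $\PP_\alpha$. By Proposition \ref{prop:basic}, every condition is compatible
with a member of $\UU_\alpha$, and hence with a member of $D_\alpha$. So every
member of $A$ lies above a member of the countable set $D_\alpha$, and $A$ is
countable.

Now let $y\in L[a]$ be a real outside $X$. Choose a name $\dot y$ for it such
that $\force\dot y\notin\Gamma+\dot x$, by letting $\dot y$ be the zero sequence
wherever this would fail. The set $Y:=\{(T,r):T\force r\subseteq\dot y\}$ is
suitable for $\PP$. Given $T\in\PP$, take $\alpha$ correct for $Y$ with
$T\in\PP_\alpha$, say $T=T^j_j$ at that stage. Then $Y_\alpha$ is suitable for
$\PP_\alpha$.

We claim that $U^j$ forces $\dot y\notin g_0+[U^{j'}]$ for all $g_0\in\Gamma$
and $j'<\omega$. Take $i\geq j,j'$ with $g_0\in\Gamma_i$. A generic branch of
$U^j$ is a branch of $g+T^j_{i+1}$ for some $g\in H^j_{i+1}$. By (c), this
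condition forces $\dot y\notin g'+[T^{j'}_{i+1}]$ for every
$g'\in H^{j'}_{i+1}+g_0$. These sets cover $g_0+[U^{j'}]$, which proves the
claim.

By density, there is $\alpha$ such that $y$ is not a branch of any tree in the
predense set $\UU_\alpha$. So $y$ is not generic.
\end{proof}

\begin{proposition}\label{prop:fusion}
In $L$, let $T^*\in\PP$, and let
$M\subseteq\PP\times\Gamma\times[\Gamma]^{<\omega}$ be closed under shrinking
the first coordinate. Assume that whenever $T\in\PP$ and $H$ is a finite
subgroup of $\Gamma$ with $g+T\subseteq T^*$ for all $g\in H$, there is a move
$(T',h)$ in $T$ with $(T',h,H)\in M$. Then densely many conditions below $T^*$
are limits of fusion sequences satisfying $(T_{i+1},h_i,H_i)\in M$ for all $i$.
\end{proposition}

\begin{proof}
Given $T\subseteq T^*$ in $\PP$, take $\alpha$ correct for $M$ with
$T\in\PP_\alpha$, say $T=T^j_j$. For $g\in H^j_i$ we have
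$g+T^j_i\subseteq T^*$. By the hypothesis and elementarity, the preferred
choice in (a) is available at every step of the $j$-th sequence. So $U^j$ is as
required.
\end{proof}

\section{Definability and choice}\label{ext}

Let $a$ be $\PP$-generic over $L$, and put $G:=G_a$ and $X:=\Gamma+a$. We work
in $L[a]$. Each $x\in X$ is generic and satisfies $L[x]=L[a]$. So for a formula
$\varphi$ with parameters in $L$,
\begin{equation}\label{transfer}
\text{if $T\force\varphi(\dot x)$, then $\varphi(x)$ holds for all
$x\in X\cap[T]$.}
\end{equation}
Inside the forcing relation, an $\OD$ set stands for a fixed definition of it,
and $X$ stands for $\Gamma+\dot x$.

\begin{lemma}\label{lem:canon}
Let $F$ be an $\OD$ function with domain $X$.
\begin{enumerate}
\item Suppose that for every $T\in G$ there is $x\in X\cap[T]$ with $x\neq a$,
$\chi(a,x)=1$ and $F(x)=F(a)$. Then $F(a)$ is $\OD$.
\item Suppose that $F(a)$ belongs to no finite $\OD$ set. Then $F$ is injective
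on $X\cap[U]$ for some $U\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, fix $T^*\in G$ forcing that $F$ is a function on $X$ and that the
hypothesis holds of $\dot x$.

(1) Put $M:=\{(T',h,H):T'\force F(\dot x)=F(h+\dot x)\}$. Given
$T\subseteq T^*$ in $\PP$, pass to an extension of $L$ by a generic $x\in[T]$.
There is $h\neq0$ with $h+x\in[T]$, $\chi(x,h+x)=1$ and $F(h+x)=F(x)$. Some
$T'\in G_x$ forces the last equation, is contained in $T$ and in $h+T$, and has
a stem reaching beyond the support of $h$. Then $(T',h)$ is a move in $T$.

So Proposition \ref{prop:fusion} applies, and gives $U\in G$ that is the limit
of a fusion sequence with $T_{i+1}\force F(\dot x)=F(h_i+\dot x)$. For
$x\in X\cap[U]$, apply \eqref{transfer} to $x^{(i+1)}$ to get
$F(x^{(i+1)})=F(x^{(i)})$. Since $x^{(i)}=a^{(i)}$ for large $i$, the function
$F$ is constant on $X\cap[U]$. Its value $F(a)$ is definable from $U\in L$.

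(2) Let $M$ be the set of $(T',h,H)$ such that
\[
T'\force F(g+\dot x)\neq F(g'+h+\dot x)\quad\text{for all }g,g'\in H .
\]
Let $T$ and $H$ be as in Proposition \ref{prop:fusion}, put $r:=|H|$, and pass
to an extension of $L$ by a generic branch of $T$. For $z\in X\cap[T]$ put
$A(z):=\{F(g+z):g\in H\}$. As $g+z\in[T^*]$ for $g\in H$, no member of $A(z)$
belongs to a finite $\OD$ set.

We claim that there are $z,z'\in X\cap[T]$ with $\chi(z,z')=1$ and
$A(z)\cap A(z')=\emptyset$. Suppose not, and consider the families
\[
\mathcal A_z:=\{A(z''):z''\in X\cap[T],\ \chi(z'',z)=0\},\qquad z\in X\cap[T].
\]
There are at most $N$ of them. A \emph{transversal} of a family is a set
meeting all its members. A family of sets of size at most $r$ has only finitely
many minimal transversals of size at most $r$. Indeed, after well-ordering the
family, each of them arises in at most $r$ steps, by taking the first member
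not yet met and adding one of its elements.

Let $K$ be the union of all minimal transversals of size at most $r$ of all the
$\mathcal A_z$. Then $K$ is finite and $\OD$. By \eqref{flip} there are
$z,z'\in X\cap[T]$ with $\chi(z,z')=1$. By our supposition, $A(z')$ is a
transversal of $\mathcal A_z$. It contains a minimal one, which is nonempty,
and so it meets $K$. This is a contradiction.

Take $z,z'$ as in the claim and put $h:=z+z'$, which is nonzero. As in (1),
some $T'\in G_z$ gives a move $(T',h)$ in $T$ with $(T',h,H)\in M$. So
Proposition \ref{prop:fusion} yields $U\in G$ that is the limit of a fusion
sequence with $(T_{i+1},h_i,H_i)\in M$.

Let $x\neq x'$ be in $X\cap[U]$. Take the least $i$ with
$x^{(i+1)}=x'^{(i+1)}$, and call this real $z$. Then
$\{x^{(i)},x'^{(i)}\}=\{z,h_i+z\}$, so $\{x,x'\}=\{g+z,\ g'+h_i+z\}$ for some
$g,g'\in H_i$. As $z\in X\cap[T_{i+1}]$, we get $F(x)\neq F(x')$.
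\end{proof}

The next lemma describes the symmetries of finite $\OD$ sets.

\begin{lemma}\label{lem:galois}
Every finite $\OD$ set $\Omega$ has a permutation $\tau$ such that:
\begin{enumerate}
\item every prime dividing the order of $\tau$ divides $N$;
\item $\tau$ preserves every $\OD$ binary relation on $\Omega$;
\item every $\tau$-invariant subset of $\Omega$ is $\OD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n:=|\Omega|$. For $x\in X$, let $e_x$ be the $<_{L[x]}$-least bijection
$n\to\Omega$. Let $K(x)$ be the set of $(\rho,i)\in\Sym(n)\times\mathbb Z/N$
such that every $T\in G_x$ has a branch $x'\in X\setminus\{x\}$ with
\[
e_{x'}=e_x\rho\quad\text{and}\quad\chi(x,x')=i .
\]
Put $K:=K(a)$. By \eqref{transfer}, there is $T^*\in G$ such that $K(x)=K$ for
all $x\in X\cap[T^*]$. There are only finitely many pairs $(\rho,i)$ and $G$ is
directed, so by \eqref{flip} some pair $(\rho,\pm1)$ belongs to $K$.

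Next, $K$ is closed under products. Let $(\rho,i),(\rho',i')\in K$, and let
$T\in G$ be below $T^*$. Take $x\in[T]$ witnessing $(\rho,i)\in K(a)$, and a
cone $T'\in G_x$ of $T$ with $a\notin[T']$. Take $x'\in[T']$ witnessing
$(\rho',i')\in K(x)$. Then $x'\neq a$, $e_{x'}=e_a\rho\rho'$ and
$\chi(a,x')=i+i'$.

So $K$ is a group, and it contains a pair $(\rho,1)$. Write the order of $\rho$
as $dd'$, where all prime divisors of $d$ divide $N$, and $d'$ is coprime to
$N$. Raising $(\rho,1)$ to a power that is divisible by $d'$ and congruent to
$1$ modulo $N$, we may assume that $d'=1$. Then $\tau:=e_a\rho e_a^{-1}$
satisfies (1), and every $T\in G$ has a branch $x\in X\setminus\{a\}$ with
$e_x=\tau e_a$ and $\chi(a,x)=1$.

If $R$ is an $\OD$ relation on $\Omega$, then by \eqref{transfer} the relation
$e_x^{-1}[R]$ on $n$ is constant on $X\cap[T]$ for some $T\in G$. Hence
$\tau[R]=R$. If $S\subseteq\Omega$ is $\tau$-invariant, put $J:=e_a^{-1}[S]$.
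The $\OD$ function $F(x):=e_x[J]$ satisfies the hypothesis of Lemma
\ref{lem:canon}(1), so $S=F(a)$ is $\OD$.
\end{proof}

\begin{theorem}\label{thm:model}
The following hold in $L[a]$.
\begin{enumerate}
\item The real $a$ is not $\OD$, so $V\neq\HOD$.
\item For every set $y$, either $y$ belongs to a finite $\OD$ set, or
$a\in\OD_y$.
\item For $m\geq2$, $\GC_m^{\OD}$ holds iff $m$ is not a sum of prime divisors
of $N$.
\item If $N=1$, then $\GC_{\fin}^{\OD}$ and $\LM$ hold.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{transfer} and \eqref{flip}, every $\OD$ set containing $a$
contains some $x\in X\setminus\{a\}$ with $\chi(a,x)=\pm1$.

(2) Let $y$ be the $\xi$-th element of $L[a]$ in the canonical well-ordering,
and for $x\in X$ let $F(x)$ be the $\xi$-th element of $L[x]$. If $y$ belongs
to no finite $\OD$ set, take $U$ as in Lemma \ref{lem:canon}(2). Then $a$ is
the unique $x\in X\cap[U]$ with $F(x)=y$.

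(3) For a prime $p$ dividing $N$, let $u_p$ be the quotient of $X$ by the
relation $\chi(x,x')\equiv0\pmod p$. This is an $\OD$ set with exactly $p$
elements, since $a$ takes the value $0$ infinitely often. Each of its elements
is definable from any other, and the class of $a$ is not $\OD$, by the proof of
(1). So $u_p$ has no $\OD$ element. If $m=p_1+\dots+p_s$ with all $p_i$
dividing $N$, then $\bigcup_i\{i\}\times u_{p_i}$ is an $\OD$ set of size $m$
with no $\OD$ element.

Now assume that $m$ is not such a sum, and let $|u|=m$. If $a\in\OD_u$, then
every set is in $\OD_u$. Otherwise, by (2), $u$ belongs to a finite $\OD$ set
$W$, and we may assume that all members of $W$ have size $m$. Apply Lemma
\ref{lem:galois} to $\Omega:=\{(v,y):y\in v\in W\}$. The permutation $\tau$
preserves the relation of having the same first coordinate, so it permutes the
fibres $\{v\}\times v$.

Consider the action on one fibre of its stabilizer in $\langle\tau\rangle$.
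Each orbit with more than one point has size a multiple of a prime divisor of
$N$. By the assumption on $m$, there is a fixed point. The $\tau$-orbit of this
point meets each fibre in the $\tau$-orbit of the given fibre exactly once.
Doing this for each $\tau$-orbit of fibres, we obtain a $\tau$-invariant choice
function on $W$. It is $\OD$, and its value at $u$ is in $\OD_u$.

(4) Let $N=1$. Then (3) gives $\GC_{\fin}^{\OD}$. Moreover $\tau$ is always the
identity, so all members of finite $\OD$ sets are $\OD$. Let $y\neq y'$. If $y$
is $\OD$, then $\{y\}$ separates them. Otherwise take $F$ and $U$ as in (2). At
most one $x\in X\cap[U]$ has $F(x)=y'$, and such an $x$ differs from $a$.
Choose a cone $U'\in G$ of $U$ that excludes it. The $\OD$ set
$F[X\cap[U']]$ contains $y$ but not $y'$.
\end{proof}

\begin{corollary}
Assume that ZF is consistent. Let $n\geq2$, and let $Z$ be a finite set of
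integers $\geq2$. If ZFC proves that $\bigwedge_{m\in Z}\GC_m^{\OD}$ implies
$\GC_n^{\OD}$, then \textup{(M)} holds. For a prime $p$, ZFC proves that
$\GC_m^{\OD}$ implies $\GC_p^{\OD}$ iff $p$ divides $m$.
\end{corollary}

\begin{proof}
If $n=p_1+\dots+p_s$ violates (M), apply Theorem \ref{thm:model} with
$N=p_1\cdots p_s$. If $p$ divides $m$ and $|v|=p$, then choosing from the
$m$-element set $v\times(m/p)$ chooses from $v$.
\end{proof}

\section{Choice with parameters}\label{par}

In this section we work in G\"odel--Bernays set theory with the axiom of choice
for sets. The definable classes of any model of ZFC form a model of this
theory, so the results also apply to choice functions definable from
parameters.

\begin{theorem}\label{thm:collapse}
Let $n\geq2$.
\begin{enumerate}
\item $\GC_n$ implies $\GC_{\leq\kappa}$ for every infinite cardinal $\kappa$.
So the principles $\GC_m$ $(m\geq2)$, $\GC_{\fin}$ and $\GC_{\leq\kappa}$ are
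all equivalent.
\item If every real is $\OD$, then $\GC_n^{\OD}$ implies $\GC_{\fin}^{\OD}$.
\end{enumerate}
\end{theorem}

We use two published results.
\begin{itemize}
\item (Shelah \cite{Sh97}; see also \cite{CFMRS18}.) If $\lambda$ is a singular
strong limit cardinal of uncountable cofinality, then there is
$x\subseteq\lambda$ such that every subset of $\lambda$ is in $\OD_x$.
\item (Iwasawa \cite{Iw43}.) If $p$ is prime, then every nontrivial element of
a free group lies outside some normal subgroup whose index is a finite power of
$p$.
\end{itemize}

Let $p$ be a prime divisor of $n$. For (1), put $\nu:=2^\kappa$, and let $C$ be
a class coding a choice function for $n$-element sets and a well-ordering of
$\mathcal P(\nu)$. For (2), put $\nu:=\omega$ and $C:=\emptyset$. Until the end
of the proof, $\OD$ and $\OD_u$ allow the predicate $C$; that is, they refer to
definability in the structures $(V_\alpha,\in,C\cap V_\alpha)$. In both cases:
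\begin{itemize}
\item[(A1)] there is a choice function for $p$-element sets that is definable
from $C$;
\item[(A2)] every subset of $\nu$ is $\OD$.
\end{itemize}
It suffices to show that every nonempty set $u$ with $|\Sym(u)|\leq\nu$ has an
element in $\OD_u$.

Let $\Phi$ be the free group on $\nu$. It has an $\OD$ bijection with $\nu$, so
by A2 all subsets of its finite powers are $\OD$. A \emph{torsor} is a nonempty
set with a free transitive right action of $\Phi$.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item Every torsor has an element that is ordinal definable from the torsor.
\item Every nonempty countable set $w$ of sets of ordinals has an element in
$\OD_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ be a torsor. For each $f\in\Phi\setminus\{1\}$ choose a normal
subgroup $\Phi_f$ of $p$-power index with $f\notin\Phi_f$. Since $\Phi/\Phi_f$
is a finite $p$-group, we can also choose a finite chain of subgroups
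descending from $\Phi$ to $\Phi_f$, each of index $p$ in the previous one. This
whole system is $\OD$ by A2.

An orbit in $S$ of one group of the chain splits into exactly $p$ orbits of the
next. Applying A1 along the chain, we select a $\Phi_f$-orbit
$S_f\subseteq S$, uniformly in $f$. For $t\in S$ put
\[
k_t:=\{(f,f'):f\neq1,\ t\in S_ff'\}\subseteq\Phi\times\Phi .
\]
The sets $S_ff'$ are the $\Phi_f$-orbits. If $f\neq1$, then $t$ and $tf$ lie in
different $\Phi_f$-orbits. So $t\mapsto k_t$ is injective. Every $k_t$ is
$\OD$, and we take the $t$ for which $k_t$ is least.

(2) Let $\Delta:=\{\min(x\mathbin{\triangle}x'):x\neq x'\text{ in }w\}$. This
set has countable order type $\gamma$. Intersecting with $\Delta$ and
collapsing gives an $\OD_w$ injection of $w$ into $\mathcal P(\gamma)$. Every
subset of $\gamma$ is coded by a real, and so is $\OD$. Take the element with
least image.
\end{proof}

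Now fix $u$ with $|\Sym(u)|\leq\nu$, put $\theta:=|u|>0$, and let $B$ be the
set of bijections $\theta\to u$. The group $\Sym(\theta)$ acts freely and
transitively on $B$ by composition on the right. By A2 there is an $\OD$
surjection $\nu\to\Sym(\theta)$. It extends to an $\OD$ homomorphism
$\pi:\Phi\to\Sym(\theta)$. For $d\in\Sym(\theta)$, let $\tilde d$ be the least
generator with $\pi(\tilde d)=d$.

Choose a strong limit cardinal $\lambda$ of cofinality $\omega_1$ that exceeds
$\omega_1$ and the size of the transitive closure of $\{u\}$. Put
\[
X:=\{x\subseteq\lambda:\mathcal P(\lambda)\subseteq\OD_x\}.
\]
This set is $\OD$, and it is nonempty by Shelah's theorem. Every member of $B$
is coded by a subset of $\lambda$, so $B\subseteq\OD_x$ for $x\in X$. Let
$\beta(x)$ be the least member of $B$ in the canonical well-ordering of
$\OD_x$. Then $\beta:X\to B$ is in $\OD_u$.

Call an equivalence relation $R$ on $X$ \emph{good} if some function $X\to B$
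in $\OD_u$ is constant on every $R$-class. If $X\times X$ is good, then some
$b\in B$ is in $\OD_u$, and $b(0)$ is the desired element of $u$.

\begin{lemma}\label{lem:chain}
Let $\delta$ be a limit ordinal, and let $\langle R_\alpha:\alpha\leq\delta\rangle$
be a continuous increasing $\OD$ sequence of equivalence relations on $X$,
beginning with equality. If $R_\alpha$ is good for all $\alpha<\delta$, then
$R_\delta$ is good.
\end{lemma}

\begin{proof}
For $\alpha<\delta$, let $s_\alpha$ be the least witness in $\OD_u$ that
$R_\alpha$ is good. By a recursion definable from $u$ and ordinals, we construct
functions $t_\alpha:X\to\Phi$, for $\alpha\leq\delta$, such that:
\begin{itemize}
\item[(i)] $x\mapsto\beta(x)\pi(t_\alpha(x))$ is constant on every
$R_\alpha$-class;
\item[(ii)] if $\alpha'<\alpha$ and $x\mathrel{R_{\alpha'}}x'$, then
$t_\alpha(x)t_\alpha(x')^{-1}=t_{\alpha'}(x)t_{\alpha'}(x')^{-1}$.
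\end{itemize}
Then (i) for $\alpha=\delta$ proves the lemma. Let $t_0$ be constantly $1$.

Given $t_\alpha$, with $\alpha<\delta$, let $d(x)\in\Sym(\theta)$ be determined
by
\[
\beta(x)\,\pi(t_\alpha(x))\,d(x)=s_{\alpha+1}(x),
\]
and put $t_{\alpha+1}(x):=t_\alpha(x)\widetilde{d(x)}$. Then (i) holds at
$\alpha+1$. By (i) at $\alpha$, and since $R_\alpha\subseteq R_{\alpha+1}$, the
function $d$ is constant on every $R_\alpha$-class. This gives (ii).

Let $\alpha$ be a limit. For $x\mathrel{R_\alpha}x'$ put
$c(x,x'):=t_{\alpha'}(x)t_{\alpha'}(x')^{-1}$, for any $\alpha'<\alpha$ with
$x\mathrel{R_{\alpha'}}x'$. This is well defined by continuity and (ii). Within
each $R_\alpha$-class we have, using (i) for the second equation,
\[
c(x,x')\,c(x',x'')=c(x,x''),\qquad\beta(x)\,\pi(c(x,x'))=\beta(x').
\]
For an $R_\alpha$-class $w$, let
\[
S^w:=\{t:w\to\Phi\ \mid\ t(x)t(x')^{-1}=c(x,x')\text{ for all }x,x'\in w\}.
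\]
For any $x_0\in w$, the members of $S^w$ are exactly the functions
$x\mapsto c(x,x_0)f$ with $f\in\Phi$. So $S^w$ is a torsor under right
multiplication. By Lemma \ref{lem:small}(1), it has an element ordinal
definable from it. Let $t_\alpha$ agree on $w$ with the least such element.

Then (ii) holds by the definition of $S^w$. For $x,x'\in w$,
\[
\beta(x)\pi(t_\alpha(x))=\beta(x)\pi(c(x,x'))\pi(t_\alpha(x'))
=\beta(x')\pi(t_\alpha(x')),
\]
which is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
For ordinals $\xi,\eta$, let $g_{\xi,\eta}$ be the set of pairs
$(x,x')\in X\times X$ such that $x'$ is the $\xi$-th element of $\OD_x$ and $x$
is the $\eta$-th element of $\OD_{x'}$. Each $g_{\xi,\eta}$ is a partial
injection. Any two members of $X$ are ordinal definable from each other, so
there is an ordinal $\mu$ with
$X\times X=\bigcup_{\xi,\eta<\mu}g_{\xi,\eta}$.

For $I\subseteq\mu\times\mu$, let $R_I$ be the equivalence relation on $X$
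generated by the $g_{\xi,\eta}$ with $(\xi,\eta)\in I$. We show that $R_I$ is
good for every $\OD$ set $I$. The proof is by induction on the least ordinal
$\delta$ for which there is an $\OD$ bijection $e:\delta\to I$.

If $\delta$ is finite, all $R_I$-classes are countable. By Lemma
\ref{lem:small}(2), we can definably pick a member $x_w$ of each class $w$. The
function with value $\beta(x_w)$ on $w$ shows that $R_I$ is good.

If $\delta$ is infinite, then by minimality it is a limit ordinal. For
$\alpha<\delta$, the relation $R_{e[\alpha]}$ is good by the induction
hypothesis. Lemma \ref{lem:chain}, applied to
$\langle R_{e[\alpha]}:\alpha\leq\delta\rangle$, shows that $R_I$ is good.

Taking $I=\mu\times\mu$, we conclude that $X\times X$ is good.
\end{proof}

\paragraph{Ehrenfeucht's lemma.}
From here on, $\OD$ has its usual meaning. The first half of the next proof is
a definable version of the three-set lemma \cite{Ka67}. The second half is the
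argument used for Cohen extensions in \cite[Section 2]{FGH18}.

\begin{proposition}\label{prop:EL}
Let $\mathcal M$ be a model of ZFC. If $\mathcal M\models\GC_{\fin}^{\OD}$,
then Ehrenfeucht's lemma holds in $\mathcal M$. If Ehrenfeucht's lemma holds in
$\mathcal M$, then $\mathcal M\models\GC_2^{\OD}$.
\end{proposition}

\begin{proof}
Let $y'\neq y$ be definable from $y$, so that $y'=f(y)$ for some total class
function $f$ definable without parameters. Inside $\mathcal M$ we define,
without parameters, a colouring $c$ with values in $\{0,1,2\}$ such that
$c(f(x))\neq c(x)$ whenever $f(x)\neq x$. Then $y$ and $y'$ have different
types.

Say that $x$ and $x'$ are in the same component if $f^k(x)=f^l(x')$ for some
$k,l$. Suppose that a component contains a cycle, possibly of length one. This
cycle is unique. Choose a point $z$ on it, put $c(z):=2$, and colour any other
$x$ in the component by the parity of the least $k$ with $f^k(x)=z$.

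If a component has no cycle, then $k-l$ depends only on $x$ and $x'$. Its
parity divides the component into two halves, which $f$ interchanges. Represent
each half by the set of its members of least rank, and choose one of these two
sets. Colour the chosen half $0$ and the other half $1$.

For the second statement, let $u=\{y,y'\}$ be a pair. Then $(u,y')$ is
definable from $(u,y)$, so some formula holds of exactly one of them. Hence $y$
is definable from $u$.
\end{proof}

\begin{corollary}\label{cor:EL}
If ZF is consistent, then so is
$\mathrm{ZFC}+\LM+\GC_{\fin}^{\OD}+V\neq\HOD$, and Ehrenfeucht's lemma holds in
every model of this theory. Moreover, in a model of ZFC in which every real is
$\OD$, Ehrenfeucht's lemma holds iff $\GC_2^{\OD}$ does.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:EL} with Theorem \ref{thm:model} for $N=1$, and
with Theorem \ref{thm:collapse}(2).
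\end{proof}

\section{Concluding remarks and open questions}

The construction in \cite{FL17} takes place at an inaccessible $\kappa$ and
gives a ${<}\kappa$-closed forcing. Theorem \ref{thm:collapse}(2) explains why
ours has to take place at $\omega$: in an extension of $L$ with no new reals,
the principles $\GC_m^{\OD}$, for $m\geq2$, are all equivalent.

Without parameters, we have shown that (M) is necessary, and we have determined
when $\GC_m^{\OD}$ implies $\GC_p^{\OD}$ for a prime $p$. In ZF, (M) is not
sufficient for the local principles (see \cite{Tr73}), but Theorem
\ref{thm:collapse} shows that the global principles can behave differently.

\begin{itemize}
\item[\textbf{Question}.] Does (M) suffice for ZFC to prove that
$\bigwedge_{m\in Z}\GC_m^{\OD}$ implies $\GC_n^{\OD}$?
\end{itemize}

A class linear ordering of the universe gives $\GC_2$. By Theorem
\ref{thm:collapse} it therefore gives global choice for countable sets, and
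indeed for sets of any bounded size. Our argument does not produce an ordering
from $\GC_2$.

\begin{itemize}
\item[\textbf{Question}.] Assume the axiom of choice. Does $\GC_2$ imply that
there is a class linear ordering of the universe?
\end{itemize}

\end{document}
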